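\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Which Outcomes Can Coarse Preferences Sustain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halpern, Heller and Winter gave necessary conditions for a coarse-utility equilibrium (CUE) in two-player games with monotone externalities. We strengthen their theorem and study its converse. If neither player best replies, a CUE outcome lies strictly above some Nash equilibrium and pays both players at least as much. Their conditions are sufficient whenever both strategies are at least as generous as those of a Stackelberg follower. Elsewhere the conditions can fail to be sufficient, and regular Nash equilibria are in fact isolated among CUE outcomes. No further payoff inequalities can close the gap: CUE outcomes have no first-order characterization, even under strategic complements or strategic substitutes. These results correct the earlier characterization for strategic complements. We also find all CUE outcomes of linear quantity and price competition.
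\end{abstract}

\noindent\textbf{Keywords}: categorization, commitment, improvement paths, monotone externalities, Stackelberg equilibrium. \quad \textbf{JEL codes}: C72, C73.

\section{Introduction}

A player who is known to treat a whole range of payoffs as equally good has acquired some commitment power, since she can credibly pass up small gains. \citet{HHW}, henceforth HHW, model this with \emph{coarse-utility equilibrium} (CUE). Each player groups her payoffs into intervals and plays optimally given the grouping. No player may profit from switching to another grouping, where play after a switch settles at any equilibrium that can be reached by improving moves.

The main theorem of HHW concerns interval games with monotone externalities and interior outcomes at which neither player best replies. It shows that each player is then more generous than her best reply, and that the outcome is immune to two kinds of less generous alternatives. This leaves two questions. Are the players also more generous than in Nash equilibrium? And which outcomes exactly can be sustained? HHW address both only under strategic complements.

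Theorem~\ref{t:main} answers the first question with neither complementarity nor interiority. It also proves the converse of the HHW theorem for all outcomes at least as generous as the play of Stackelberg followers. Theorem~\ref{t:gap} gives a new restriction below that level: no other CUE outcome is close to a regular Nash equilibrium. Theorem~\ref{t:uni} treats outcomes at which exactly one player best replies. Under standard conditions, they are exactly the Stackelberg equilibria.

One would most like a list of payoff inequalities that is necessary and sufficient in every game with monotone externalities. Theorem~\ref{t:none} shows that there is no such list, however many quantifiers over strategies it uses. This remains true within the class of strategic complements, and within the class of strategic substitutes. Particular games can still be solved. Linear Cournot duopoly has exactly four CUE outcomes, and we give a closed form for linear price competition.

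Some of these findings contradict HHW.\footnote{Numbered statements of HHW refer to the arXiv version. Our definitions are theirs.} The sufficiency part of their Theorem~2 is false, and the sets in their Examples~4 and~5 are too large. Their argument assumes that an improvement path never climbs above its starting point. But a better reply can overshoot the best reply, and a deviator can make successive overshoots grow. Most of our work is to show when the opponent's choice of grouping can prevent this.

Section~\ref{s:model} recalls the model and Section~\ref{s:res} develops two tools. Section~\ref{s:int} states the theorems. Full proofs are in the appendix.

\subsection{Related Literature}

Three lines of work are relevant. The first studies observable preferences and their evolution, as in \citet{DEY}. HHW belongs to it and is the closest paper to ours. Lemma~\ref{l:one} below is their deviation argument. The proof of Theorem~\ref{t:main} also adapts their restricted-game argument and the construction in their Proposition~5.

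The second studies commitment to sets of actions \citep{BHR}. \citet{BHV} characterize what a leader can obtain in this way and compare it with her Nash and Stackelberg payoffs. In a CUE a commitment restricts which moves count as improvements, so the outcome depends on an adjustment process. Such processes are studied by \citet{FM} and \citet{DM}, who ask whether better replies lead to Nash equilibrium. We ask how far from it they can be steered.

The third applies real algebraic geometry to games. \citet{BZ} use the Tarski--Seidenberg theorem to show that familiar equilibrium sets are semialgebraic. We use it in the opposite direction.

\section{Model}\label{s:model}

\paragraph{Underlying Game}
There are two players. Each strategy set $S_i$ is a compact interval, and each payoff $\pi_i$ is continuous and is concave in $s_i$. We write $BR_i(s_{-i})$ for the set of best replies and $BRP_i(s_{-i})$ for their payoff. The game has \emph{monotone externalities}: $\pi_i$ is strictly increasing in $s_{-i}$. The decreasing case follows by reversing both axes, so ``higher'' always means ``more generous.''\footnote{In Examples~\ref{x:cournot} and~\ref{x:price} the externality vanishes when one's own strategy is zero. This is harmless. The proofs use strictness only at interior strategies and through the strict monotonicity of $BRP_i$.} The game has \emph{strategic complements} (\emph{substitutes}) if each $\partial\pi_i/\partial s_i$ exists and is strictly increasing (decreasing) in $s_{-i}$.

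The \emph{leader payoff} of player $i$ is
\[
L_i=\max\{\pi_i(s): s_{-i}\in BR_{-i}(s_i)\},
\]
and a maximizer is a \emph{Stackelberg equilibrium} with leader $i$. When best replies are unique, let $V_i(s_i)=\pi_i(s_i,BR_{-i}(s_i))$. A profile is \emph{bilateral} if neither player best replies, and \emph{unilateral} if exactly one does.

\paragraph{Coarse-Utility Equilibrium}
A \emph{clustering} is a weakly increasing function $f_i:\mathbb R\to\mathbb R$. For a compact interval $J$, the clustering $f^J$ sends $J$ to its left endpoint and fixes all other numbers. Player $i$ is \emph{at rest} at $s$ if $f_i(\pi_i(s))=f_i(BRP_i(s_{-i}))$.

An \emph{improvement path} is a sequence of profiles $(s^k)_{k\ge0}$ such that
\[
s_i^{k+1}\ne s_i^k\quad\Longrightarrow\quad f_i(\pi_i(s_i^{k+1},s_{-i}^k))>f_i(\pi_i(s^k)).
\]
As in Definition~3 of HHW, both players may move in the same step.

\begin{defn}[HHW]
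A pair $(f,s)$ at which both players are at rest is a \emph{CUE} if the following holds. Let one player $i$ replace $f_i$ by any clustering, and let an improvement path from $s$ converge to a profile $s'$ at which both players are at rest. Then $\pi_i(s')\le\pi_i(s)$. The pair is a \emph{strong CUE} if this inequality holds at every $s'$ at which both are at rest, reachable or not. We call $s$ a (strong) \emph{CUE outcome}.
\end{defn}

Nash equilibria and Stackelberg equilibria are always CUE outcomes (HHW, Propositions~3 and~6).

\section{Preliminary Results}\label{s:res}

In the proofs, player 1 (he) is the deviator and player 2 (she) is the incumbent. We write $(x,y)$ for a profile, $u=\pi_1$, $w=\pi_2$ and $B=BRP_2$. The outcome under study is $s=(x_0,y_0)$, with payoffs $u_0$ and $w_0$.

A \emph{chain} is a finite sequence of profiles, starting at $s$, in which each move of player 1 raises $u$ and each move of player 2 raises $f_2\circ w$. Each move is evaluated against the other's current strategy. The \emph{starting payoffs} of a chain are the values of $u$ at the profiles from which player 1 moves.

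\begin{lem}\label{l:chain}
Let $(f,s)$ be a CUE, and let a chain end at a profile $z$ at which player 2 is at rest. If no starting payoff lies in $J=[u(z),BRP_1(z_2)]$, then $u(z)\le u_0$.
\end{lem}
\begin{proof}
Let player 1 deviate to $f^J$. A move that raises $u$ from a value outside $J$ raises $f^J\circ u$. So the chain, continued by a constant sequence, is an improvement path. Both players are at rest at $z$.
\end{proof}

\begin{lem}\label{l:one}
Let $(f,s)$ be a CUE and let $u(x,y_0)>u_0$. Then (a) player 2 is not at rest at $(x,y_0)$, and (b) $u(x,y)\le u_0$ whenever she is at rest at $(x,y)$. Consequently, (c) she is not at rest at any profile $(x,y)$ with $y\le y_0$ and $u(x,y)>u_0$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:chain} to $s\to(x,y_0)$ for (a), and to $s\to(x,y_0)\to(x,y)$ for (b). The hypotheses of (c) imply $u(x,y_0)>u_0$, so (c) follows from (b).
\end{proof}

Call $t$ a \emph{threshold} if $f_2$ is not constant on any neighborhood of $t$. The thresholds form a closed set, and $[t',t'']$ contains one whenever $f_2(t')<f_2(t'')$. By Lemma~\ref{l:one}(a),
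\begin{equation}\label{e:thr}
u(x,y_0)>u_0\quad\Longrightarrow\quad [w(x,y_0),B(x)]\text{ contains a threshold.}
\end{equation}
The deviator can exploit these thresholds. Say that $x$ is \emph{tuned} to the move $y\to y'$ if the average of $w(x,y)$ and $w(x,y')$ is a threshold. Against a tuned $x$, the move raises $f_2\circ w$ as soon as it raises $w$, even if it overshoots by a wide margin.

\section{CUE in Interval Games}\label{s:int}

\subsection{Games with Monotone Externalities}

Consider the following conditions on a profile $s$. Profiles are ordered coordinatewise.
\begin{itemize}
\item[(G)] $s_i>\max BR_i(s_{-i})$ for each $i$.
\item[(P)] No profile $s'\le s$ Pareto dominates $s$.
\item[(S)] For each $i$, if $s'\le s$ and $s'_{-i}\in BR_{-i}(s'_i)$, then $\pi_i(s')\le\pi_i(s)$.
\item[(L)] $\pi_i(s)\ge L_i$ for each $i$.
\end{itemize}
Theorem~1 of HHW states that interior bilateral CUE outcomes satisfy (G), (P) and (S).

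\begin{thm}\label{t:main}
Let $s$ be a bilateral profile of a game with monotone externalities.
\begin{enumerate}
\item If $s$ is a CUE outcome, it satisfies (G), (P) and (S). Moreover, some Nash equilibrium $s^*$ has $s_i>s_i^*$ and $\pi_i(s)\ge\pi_i(s^*)$ for both players.
\item $s$ is a strong CUE outcome iff it satisfies (G), (P) and (L).
\item Suppose that, for each $i$, some Stackelberg equilibrium $s'$ with leader $i$ has $s'_{-i}\le s_{-i}$. Then $s$ is a CUE outcome iff it satisfies (G), (P) and (S).
\end{enumerate}
\end{thm}
\begin{proof}[Sketch]
Cap both strategies at $s$. Lemma~\ref{l:one} shows that neither cap binds in an equilibrium of the capped game, which gives $s^*$. For sufficiency, each player clusters only the payoffs between her own and her best-reply payoff. See Appendix~\ref{a:main}.
\end{proof}

\begin{rem}
In part 1, ``some'' cannot be replaced by ``every.'' Let $S_i=[0,1]$, $\pi_i=2s_{-i}+s_i(s_{-i}-\frac23)$ and $s=(\frac12,\frac12)$. Conditions (G), (P) and (S) hold, and improvement paths from $s$ only go down. So the clusterings of Appendix~\ref{a:main} support $s$ as a CUE, although $(1,1)$ is a Nash equilibrium.
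\end{rem}

\begin{rem}
Part 1 fails with three players. Let $S_1=S_2=[0,1]$, $S_3=[0,\frac14]$, and
\[
\pi_1=s_2+s_3-s_1/2,\qquad \pi_2=s_1+s_3-s_2/2,\qquad \pi_3=s_1+s_2+s_3.
\]
Take $s=(1,1,0)$, $f_1=f_2=f^{[1/2,1]}$ and $f_3$ constant. If player 1 deviates, $s_3$ stays at $0$, and player 2 rests only if $s_2=0$ or $\pi_2\ge\frac12$. Either way $\pi_1\le\frac12$. Player 2 is deterred likewise. For player 3 to gain he needs $s_1>0$. But then player 1 rests only if $s_2+s_3\le1$, so $\pi_3\le2$. Thus $s$ is a CUE outcome at which nobody best replies and player 3 is below his dominant strategy.
\end{rem}

Call an interior Nash equilibrium \emph{regular} if the payoffs are $C^2$ near it, $\partial\pi_i/\partial s_{-i}>0$ and $\partial^2\pi_i/\partial s_i^2<0$ at it, and the slopes $a=BR_1'$ and $b=BR_2'$ satisfy $ab\notin\{0,1\}$.

\begin{thm}\label{t:gap}
Every regular Nash equilibrium has a neighborhood containing no other CUE outcome.
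\end{thm}
\begin{proof}[Sketch]
Near the equilibrium, externalities are of first order and the gains from best replying are of second order. By \eqref{e:thr} thresholds are then so close together that tuning is almost free. The deviator alternates between two strategies and drives the incumbent into ever larger swings. See Appendix~\ref{a:gap}.
\end{proof}

\subsection{Games with Strategic Complements or Substitutes}

\begin{thm}\label{t:uni}
Let the game have strategic complements or strategic substitutes, with each $\pi_i$ strictly concave in $s_i$. Let $s$ be an interior unilateral profile at which player $i$ does not best reply. Assume that, against $s_{-i}$, both endpoints of $S_i$ pay him less than $s_i$ does.

If $s$ is a CUE outcome, then $s_i$ is a local maximizer of $V_i$. Hence, if $V_i$ is strictly quasi-concave, $s$ is a CUE outcome iff it is a Stackelberg equilibrium with leader $i$.
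\end{thm}

The theorem is the case $e=x_0$ of the next lemma, which is proved in Appendix~\ref{a:edge} by a chain of four steps.

\begin{lem}\label{l:edge}
In a game as in Theorem~\ref{t:uni}, let $(f,s)$ be a CUE with $y_0$ interior. Suppose that $I=\{x:u(x,y_0)>u_0\}$ is nonempty and its closure is interior to $S_1$. If an endpoint $e$ of $I$ has $BR_2(e)=y_0$, then $e$ is a local maximizer of $V_1$.
\end{lem}

\begin{example}[Cournot competition]\label{x:cournot}
Let $S_i=[0,1]$ and $\pi_i=s_i(1-s_1-s_2)$. The CUE outcomes are exactly
\[
(\tfrac13,\tfrac13),\qquad(\tfrac12,\tfrac14),\qquad(\tfrac14,\tfrac12),\qquad(\tfrac14,\tfrac14).
\]
The first three are Nash or Stackelberg equilibria, and the last satisfies (G), (P) and (L).

Conversely, suppose that firm 1 does not best reply at a CUE outcome, and let $P=1-x_0-y_0$. The set $I$ consists of the quantities strictly between $x_0$ and $P$. By Lemma~\ref{l:one}(b), $V_1(x)=x(1-x)/2\le x_0P$ on $I$. Hence $x_0,P\in(0,1)$. Evaluating at the two endpoints gives $y_0\le P$ and $y_0\le x_0$.

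If firm 2 best replies, Lemma~\ref{l:edge} gives $x_0=\frac12$. Otherwise, by symmetry, $x_0=y_0<P$. Then $BR_2(P)=y_0$, and Lemma~\ref{l:edge} with $e=P$ gives $P=\frac12$.
\end{example}

\begin{example}[Price competition]\label{x:price}
Let $S_i=[0,3]$ and $\pi_i=s_i(1+s_{-i}-s_i)/2$. This is the linear city with unit transport cost and untruncated demand. The CUE outcomes are exactly $(1,1)$, $(\frac32,\frac54)$, $(\frac54,\frac32)$, and the profiles with
\[
s_i>\tfrac{1+s_{-i}}2\quad\text{and}\quad\pi_i(s)\ge\tfrac9{16}\qquad\text{for both firms.}
\]
Here $\frac9{16}$ is the leader payoff. The proof is in Appendix~\ref{a:price}.
\end{example}

Theorem~2 of HHW asserts that, under strategic complements, (P), (S) and the weak form of (G) are sufficient for an interior profile to be a CUE outcome. The profiles $(1.2,1.1)$ and $(1.05,1.05)$ of Example~\ref{x:price} are counterexamples. The assertion also fails if players must move one at a time.

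\begin{example}\label{x:seq}
Let $S_i=[-2,2]$ and $\pi_i=Ks_{-i}-(s_i-A(s_{-i}))^2$, where $A(z)=z/4+20\max(z-1,0)$ and $K$ is large. The game has strategic complements. The profile $s=(1,1)$ satisfies (G) and (S). It satisfies (P) because $\pi_1+\pi_2$ is strictly increasing. Every move in
\[
(1,1)\to(-.49,1)\to(-.49,-1.24)\to(-.14,-1.24)\to(-.14,1.15)\to(2,1.15)
\]
raises the mover's material payoff. Suppose that $(f,s)$ is a CUE. By \eqref{e:thr}, each $x\in(-\frac12,1)$ has a threshold within $O(1)$ of $Kx$. So shifts of size $O(1/K)$ tune $-.49$ and $-.14$ to the two moves of player 2, and we obtain a chain. At its end she either rests or can move to $2$. In both cases player 1 is best replying and has gained, contradicting Lemma~\ref{l:chain}.
\end{example}

\subsection{The Limits of Characterization}

An \emph{elementary condition} is a first-order formula over the real numbers built from arithmetic, inequalities, real constants, the payoff functions, the endpoints of $S_1$ and $S_2$, and the profile $s$. It may contain any finite number of quantifiers over strategies and real numbers. Examples are (G), (P), (S) and (L), being a Nash or Stackelberg equilibrium, and inequalities between derivatives.

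\begin{thm}\label{t:none}
No elementary condition characterizes the interior bilateral CUE outcomes of games with monotone externalities and strategic complements. The same holds for strategic substitutes. Both statements remain true if payoffs are required to be piecewise polynomial and strictly concave in own strategy.
\end{thm}
\begin{proof}[Sketch]
We build games in which the incumbent needs a threshold in every interval of length about one. Certain pairs of thresholds, however, let the deviator generate growing swings. Together these constraints force her thresholds onto a lattice. The lattice fits if a parameter $N$ is an integer, and does not fit if $N$ is an integer plus one half. An elementary condition cannot alternate infinitely often in this way. See Appendix~\ref{a:none}.
\end{proof}

\section{Conclusion}

When both players depart from their best replies, coarse preferences improve on some Nash equilibrium. The conditions of HHW describe exactly the outcomes that are at least as generous as Stackelberg followers. In general, neither they nor any other elementary conditions describe the rest.

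Theorem~\ref{t:main} and Example~\ref{x:seq} do not use simultaneous moves, but the other theorems and the two duopoly examples do. We have not determined the CUE outcomes of the variant of the model that forbids such moves.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{t:main}}\label{a:main}

\emph{Part 1.} By symmetry it suffices to consider deviations of player 1. The set $BR_2(x_0)$ is an interval that does not contain $y_0$. Suppose that it lies above $y_0$. By concavity there are $x$ arbitrarily close to $x_0$ with $u(x,y_0)>u_0$. By upper hemicontinuity, $BR_2(x)$ lies above $y_0$ for such $x$. This contradicts Lemma~\ref{l:one}(b) and proves (G).

Condition (S) follows from Lemma~\ref{l:one}(c). If $(x,y)\le s$ and $w(x,y)\ge w_0$, then
\begin{equation}\label{e:cl}
w_0\le w(x,y)\le B(x)\le B(x_0).
\end{equation}
As $f_2(w_0)=f_2(B(x_0))$, player 2 is at rest at $(x,y)$. So Lemma~\ref{l:one}(c) also gives (P).

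The game restricted to profiles $s'\le s$ has a Nash equilibrium $(x,y)$, by Kakutani's theorem. Suppose that $y=y_0$. By (G), $x\in BR_1(y_0)$, so $u(x,y_0)>u_0$. Since $y_0$ is optimal for her among strategies up to $y_0$, some $y'\ge y_0$ belongs to $BR_2(x)$. This contradicts Lemma~\ref{l:one}(b). Thus $y<y_0$, and likewise $x<x_0$. By concavity $(x,y)$ is an equilibrium of the unrestricted game, and (S) gives the payoff comparison.

\emph{Part 2.} A strong CUE is a CUE, so it satisfies (G) and (P). If player $i$ deviates to a constant clustering, both players are at rest at a Stackelberg equilibrium that he leads. This gives (L).

For the converse, we first show that
\begin{equation}\label{e:key}
\text{(G), (P) and \eqref{e:cl} imply } u(x,y)\le u_0 .
\end{equation}
Since $B$ is strictly increasing, \eqref{e:cl} gives $x\le x_0$, and hence $w(x_0,y)\ge w_0$. By (G) and concavity, $y\le y_0$. Now (P) yields \eqref{e:key}.

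Let $f_i=f^{[\pi_i(s),BRP_i(s_{-i})]}$ for both players, so that both are at rest at $s$. If player 2 is at rest at $(x,y)$, then either $y\in BR_2(x)$ or \eqref{e:cl} holds. Therefore $u(x,y)\le\max(L_1,u_0)$. The same holds with the players exchanged, so (L) makes $(f,s)$ a strong CUE.

\emph{Part 3.} It suffices to derive (L) from (G) and (S). Let $(x,y)$ be a Stackelberg equilibrium with leader 1 and $y\le y_0$. If $u(x,y)>u_0$, then $u(x,y_0)>u_0$, so $x<x_0$ by (G). This contradicts (S). \qed

\subsection{Proof of Theorem~\ref{t:gap}}\label{a:gap}

Suppose that there are CUE outcomes $s^\e$ at distance $\e$ from the equilibrium $s^*$, for a sequence $\e\downarrow0$. Write profiles as $s^*+\e(x,y)$. Subtract $\pi(s^*)$ from the payoffs, divide by $\e^2$, and transform the clusterings accordingly. Uniformly on bounded sets,
\begin{align*}
u&=\alpha y/\e-\kappa(x-ay)^2+\lambda y^2+o(1),\\
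w&=\alpha'x/\e-\kappa'(y-bx)^2+\lambda'x^2+o(1),
\end{align*}
with $\alpha,\alpha',\kappa,\kappa'>0$. By concavity, the best replies are $ay+o(1)$ and $bx+o(1)$.

Along a subsequence, $s^\e$ tends to some $(x_0,y_0)\ne0$ in these coordinates. Since $ab\ne1$, we may label the players so that $x_0\ne ay_0$. The sign of $\alpha'$ will not matter, so we may reflect $x$ to get $b>0$. Let $I$ be the open interval with endpoints $x_0$ and $2ay_0-x_0$. Each $x\in I$ is a profitable move from $s^\e$ for small $\e$. Lemma~\ref{l:one}(b) gives $bx\le y_0$ on $I$, and hence $bx<y_0$ on $I$.

\emph{Approximation by chains.} Consider a finite sequence from $(x_0,y_0)$ with these properties:
\begin{itemize}
\item every move of player 1 reduces $|x-ay|$;
\item every move of player 2 reduces $|y-bx|$ and is made against a point of $I$;
\item player 1 changes his strategy between any two moves of player 2, possibly at the same time as the earlier one.
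\end{itemize}
For $x\in I$, \eqref{e:thr} gives a threshold at $\alpha'x/\e+O(1)$. By the intermediate value theorem, a shift of $x$ by $O(\e)$ tunes it to her move. Such shifts preserve all the strict improvements. So the sequence is a limit of chains.

\emph{Growing swings.} Fix $p\in I$ with $p<ay_0$, and a small $\eta>0$. Then $y_0'=2bp+\eta-y_0<y_0$. Choose $q\in I$ close to $2ay_0-p$ so that $(p+q)/2$ lies strictly between $ay_0$ and $ay_0'$. Put
\[
y_k=y_0+kb(q-p),\qquad y_k'=2bp+\eta-y_k .
\]
We have $y_k+y_k'>2bp$ and $y_k'+y_{k+1}<2bq$. So she gains from $y_k\to y_k'$ against $p$, and from $y_k'\to y_{k+1}$ against $q$. Also, $(p+q)/2$ lies strictly between $ay_k$ and $ay_k'$ for every $k$. Hence, after a first move to $(p,y_0)$, we may repeat
\begin{align*}
&(p,y_k)\to(q,y_k')\to(p,y_{k+1})&&\text{if }a>0,\\
&(p,y_k)\to(p,y_k')\to(q,y_k')\to(q,y_{k+1})\to(p,y_{k+1})&&\text{if }a<0.
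\end{align*}

\emph{The last step.} Take $k$ large. If $a>0$, let him move from $(p,y_k)$ to a point $X$ near $ay_k$. If $a<0$, let him move from $(q,y_{k-1}')$ to a point $X$ near $ay_{k-1}'$ while she moves to $y_k$. Choose $X$ so that $bX$ exceeds $y_0$ and differs from all her strategies in the sequence. In the approximating chain, add a move to her best reply if she is not at rest.

The chain ends at a profile $z$ with $z_2=y_k$ or $z_2=bX+o(1)$, so $u(z)>u(s^\e)$ for small $\e$. The interval $[u(z),BRP_1(z_2)]$ lies within $O(1)$ of $\alpha z_2/\e$. Every starting payoff is at a distance of order $1/\e$ from it, except for his last move when $a>0$ and $z_2=y_k$. That move starts below $u(z)$. This contradicts Lemma~\ref{l:chain}. \qed

\subsection{Proof of Lemma~\ref{l:edge}}\label{a:edge}

Let $e'$ be the other endpoint of $I$ and let $y_1=BR_2(e')$. By Lemma~\ref{l:one}(b) and continuity, $y_1\le y_0$. The derivative $w_y(\cdot,y_0)$ is strictly monotone and vanishes at $e$. So it is negative at $e'$, and $y_1<y_0$. It follows that $e'<e$ under complements and $e'>e$ under substitutes. Since $u(e',y_0)=u(e,y_0)$, in both cases
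\[
u(e',y_1)>u(e,y_1).
\]
Fix $r$ just outside $I$ and near $e'$, with $u(r,y_1)>u(e,y_1)$. Note that $u(r,y_0)<u_0$.

Next choose $m<q$ in $I$, both near $e$, such that
\begin{equation}\label{e:mq}
u(r,y_1)>u(q,y_1),\qquad w(q,y_1)<w(m,y_0),\qquad B(m)<w(q,y_0).
\end{equation}
The first two inequalities hold by continuity, as $w(e,y_1)<w(e,y_0)$. For the third, use $B(e)=w(e,y_0)$. If $e$ is the left endpoint, fix $q$ and let $m$ approach $e$. Otherwise fix $m$ and let $q$ approach $e$. By Lemma~\ref{l:one}(a), $f_2(w(m,y_0))<f_2(B(m))$.

Suppose that $e$ is not a local maximizer of $V_1$. As $V_1(e)=u_0$, we can choose $x^*$ near $e$ such that $c=V_1(x^*)>u_0$ and $y^*=BR_2(x^*)$ satisfies
\[
w(q,y^*)>B(m),\qquad u(r,y^*)<u_0 .
\]
Finally, choose $p\in I$ so close to $e'$ that $u(p,y_0)<\min(c,u(q,y_0))$ and \eqref{e:mq} still holds with $y'=BR_2(p)<y_0$ in place of $y_1$. Then
\[
s\to(p,y_0)\to(q,y')\to(r,y^*)\to(x^*,y^*)
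\]
is a chain. His four moves raise $u$ by construction. Her first move is allowed by Lemma~\ref{l:one}(a). Her second is allowed because $w(q,y')<w(m,y_0)<B(m)<w(q,y^*)$.

All starting payoffs are below $c$; for the third one, note that $u(q,y')<u(r,y')\le u(r,y_0)$. The chain ends with player 2 best replying and $u=c>u_0$, contradicting Lemma~\ref{l:chain}. \qed

\subsection{Proof for Example~\ref{x:price}}\label{a:price}

The listed bilateral profiles satisfy (G) and (L). They satisfy (P) because a Pareto improvement at lower prices would raise total demand, which is constant. So all listed profiles are CUE outcomes.

For the converse, write prices as $1+x$ and $1+y$, and replace $\pi_i$ by $2\pi_i-1$. Then
\[
u=y+xy-x^2,\qquad w=x+xy-y^2,\qquad BR_2(x)=x/2,\qquad L_1=\tfrac18 .
\]
Let $(f,s)$ be a CUE. Suppose first that only firm 2 best replies. If $x_0<0$, a small increase in $x$ contradicts Lemma~\ref{l:one}(b). Lemma~\ref{l:edge} excludes $0<x_0<\frac12$, and Lemma~\ref{l:one}(c), applied to $(\frac12,\frac14)$, excludes $x_0>\frac12$.

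Now let $s$ be bilateral. By (G) and symmetry, we may assume $0<y_0\le x_0<2y_0$, so that $u_0\le\min(w_0,y_0)$. Suppose that $u_0<\frac18$; by Theorem~\ref{t:main}, $u_0\ge0$. Note that $u(-y,y)=u(2y,y)=y-2y^2$. Let $Y<\frac14$ solve $Y-2Y^2=u_0$. By Lemma~\ref{l:one}(c), $y_0\le Y$.

Call $y\in(y_0,\frac14]$ \emph{attained} if, for every $c>u_0$, some chain with starting payoffs below $c$ ends at $(x,y)$ with $x<-y$. No $y>Y$ is attained, since a further move to $2y$ would contradict Lemma~\ref{l:chain}.

Let $y$ be attained or equal to $y_0$, and write $\{x:u(x,y)>u_0\}=(l,r)$. Then $l+r=y$ and $l\le0<r\le2y$. The chain can be extended to $(m,y)$ for any $m\in(l,r)$. By Lemma~\ref{l:chain} she is not at rest there, that is,
\begin{equation}\label{e:T}
f_2\big(w(m,y)\big)<f_2\big(w(m,y)+(y-m/2)^2\big).
\end{equation}

\emph{Step 1: if $y-\frac6{25}y^2\ge u_0$, every $\bar y\in(y,\min(1.05y,\frac14)]$ is attained.} The hypothesis says that $l\le-y/5$. Take $l'$, $r'$ slightly inside $(l,r)$ with $u(l',y)<u(r',y)$, and take $x'$ slightly above $l'/2-r'$. Continue the chain by
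\[
(l',y)\to(r',l'/2)\to(x',\bar y).
\]
Since $r-l/2\ge1.3y$, we have $x'<-\bar y$. The new starting payoffs are close to $u_0$ or negative. Only her last move needs checking, and by continuity we may check it at $l$ and $r$. We have
\[
w(r,l/2)=y+|l|(1-r/2-|l|/4)\in\big(w(y,y),w(r,y)\big),
\]
so $w(r,l/2)=w(m,y)$ for some $m\in(y,r)$. Moreover,
\[
w(r,\bar y)-w(r,l/2)=(\bar y-l/2)(r-l/2-\bar y)>y^2/4>(y-m/2)^2 .
\]
By \eqref{e:T} the move is allowed.

\emph{Step 2: if $y_0-\frac6{25}y_0^2<u_0$, then $1.1y_0$ is attained.} Here $y_0<.13$ and $x_0<1.2y_0$. Letting $m\downarrow0$ in \eqref{e:T} gives a threshold in $[-y_0^2,0]$. So some $p$ with $|p|<.69y_0^2<.09y_0$ is tuned to $.9y_0\to-.75y_0$. With $x$ slightly below $x_0$, consider
\[
s\to(x,y_0)\to(x,.9y_0)\to(p,.9y_0)\to(.75y_0,-.75y_0)\to(-1.2y_0,1.1y_0).
\]
Each move raises the mover's material payoff, and every starting payoff is at most $u_0$. Her first move is allowed by Lemma~\ref{l:one}(a), because \eqref{e:cl} holds at $(x,.9y_0)$. Her second is tuned. Her third raises $w$ by $.74y_0^2$, starting from the value $w(m,y_0)$ with
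\[
m=\frac{.75y_0-.125y_0^2}{1+y_0}\in(y_0/2,y_0).
\]
As $(y_0-m/2)^2<.57y_0^2$, it is allowed by \eqref{e:T}.

Step 1 thus applies at $y_0$ or at $1.1y_0$, and its hypothesis persists as $y$ grows. Repeating it shows that $\frac14>Y$ is attained, a contradiction. Hence $w_0\ge u_0\ge\frac18$. \qed

\subsection{Proof of Theorem~\ref{t:none}}\label{a:none}

\paragraph{The games.}
Fix $\theta\in\{1,-1\}$, a real number $N\ge20$ and a small $\e>0$. Constants in $O(\cdot)$ depend only on $N$. Let $M=N+50$, $S_1=[-M,M]$ and $S_2=[-2,2]$. With $z_+=\max(z,0)$, define
\begin{align*}
k(x)&=\tfrac12\big(\min(x,1-x)\big)_+, & h(x)&=x+k(x-4)+k(x-N+6),\\
2A(y)&=\tfrac12+(\tfrac12-\e)y, & \beta(x)&=\e^3x+(x-N-10)_+/20,
\end{align*}
and
\begin{align*}
u&=\e^{-4}y-(x-A(y))^2-\e^{-3}(y-1-\e^2)_+\big((2-x)_+\big)^2,\\
w&=\theta h(x)-(y-\beta(x))^2 .
\end{align*}
The slopes of $h$ lie in $[\frac12,\frac32]$. For small $\e$, $u$ is strictly increasing in $y$, and $w$ increases in $\theta x$ with slope at least $\frac1{20}$. Also $u_x$ is strictly increasing in $y$, and $w_y$ is strictly increasing in $x$. So, with $\theta x$ as the strategy of player 1, the game has monotone externalities. It has complements if $\theta=1$ and substitutes if $\theta=-1$.

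Let $s=(\theta N,\,1+\e^3\theta N)$. Then $w_0=N-1$, $B(x_0)=N$, and (G) holds. So does (P), since $u+w/\e$ is strictly increasing in $\theta x$ and in $y$ on the set $y\le y_0$. We prove two claims, each for all sufficiently small $\e$:
\begin{itemize}
\item[(i)] if $N$ is an integer, $s$ is a CUE outcome;
\item[(ii)] if $N-\frac12$ is an integer, $s$ is not a CUE outcome.
\end{itemize}
These imply the theorem. The payoffs are semialgebraic in $(x,y,N,\e)$. If an elementary condition characterized CUE outcomes, then ``$s$ is a CUE outcome for all sufficiently small $\e$'' would be a first-order statement about $N$ over the real field. By the Tarski--Seidenberg theorem, such a statement defines a finite union of points and intervals \citep{BCR}. This is incompatible with (i) and (ii).

\paragraph{Proof of (i).}
All best replies of player 1 lie in $[-1,2]$, so $L_2\le2<w_0$. As in Appendix~\ref{a:main}, the clustering $f_1=f^{[u_0,BRP_1(y_0)]}$ deters player 2.

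Let $f_2$ be a step function with jumps at points $t_n$, for $-N-5\le n\le N+4$. One step is the closed interval $[t_{N-1},t_N]=[N-1,N]$, and all other bounded steps have length $1-\e^2$. Thus $t_n=n+O(\e^2)$.

Take any deviation of player 1 and any improvement path. If she moves from $y$ to $y'$ against $x$, then $w(x,y)\le t_n\le w(x,y')$ for some $n$. This is impossible for $x>N+10$. So $\beta(x)=\e^3x$ whenever she moves, and one move raises $|y|$ by at most $O(\e^3)$.

Let the \emph{band} be the set of $y$ with $1-\e^2\le|y|\le1+\e^2$. Suppose that one of her moves starts and ends in the band. Then $\theta h(x)=n+1+O(\e^2)$. Since $h$ fixes the integers, $x$ is within $O(\e^2)$ of the integer $m=\theta(n+1)$. We call $m$ the \emph{site} of the move.

Until her next move, he moves at most once against her old strategy, and then only against her new one. Moves against a fixed $y$ in the band keep him between his initial $x$ and $2A(y)-x$. Here $2A(y)\in[\e,1-\e]$ up to $O(\e^2)$. Applying this twice, we find that up to $O(\e^2)$ he stays in
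\begin{equation}\label{e:range}
[-m+\e,\;m+1-2\e]\ \text{ if }m\ge1,\qquad[m-1+2\e,\;1-m-\e]\ \text{ if }m\le0 .
\end{equation}
So if her next move also stays in the band, its site is either $m$ or an integer strictly closer to $\frac14$. A run of consecutive moves within the band therefore splits into $O(1)$ blocks, each with a single site and hence a single threshold $t$.

Within a block, let $\phi(y)$ be the value of $\theta x$ at which $w(x,y)=t$. A move $y\to y'$ against $x$ satisfies $\phi(y')\le\theta x\le\phi(y)$, so $\phi$ never increases. Moreover,
\[
y^2=\theta h(\theta\phi(y))-t+O(\e^3),
\]
and $\xi\mapsto\theta h(\theta\xi)$ is increasing. Hence $|y|$ rises by at most $O(\e^3)$ over any part of a block, and therefore over any part of a run.

Two consequences follow. First, $|y|$ never exceeds $1+O(\e^3)$. Second, once $|y|$ falls below the band it never again exceeds $1-\e^2+O(\e^3)$.

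Suppose that the path converges to $(x,y)$ with $u(x,y)>u_0$. Then $y\ge y_0-O(\e^4)$, so the path never left the band. As $x_0=\theta N$ is an integer, \eqref{e:range} gives $|x|\le N+1$. The interval $[w(x,y),B(x)]$ thus lies in $[-N-3,N+1]$ and has length $1+O(\e^3)>1-\e^2$. If she is at rest, it must lie in the step $[N-1,N]$. This is \eqref{e:cl}, contradicting \eqref{e:key}.

\paragraph{Proof of (ii).}
Suppose that $(f,s)$ is a CUE. Let $C$ be the set of $x\in[1-N,N-1]$ such that $\theta h(x)-1$ is a threshold. For every $x\in[1-N-\e/2,N-1]$ we have $u(x,y_0)>u_0$. By \eqref{e:thr}, there is then a threshold in $[\theta h(x)-1-O(\e^3),\theta h(x)]$. Consequently,
\begin{equation}\label{e:dense}
C\text{ meets every closed subinterval of }[1-N,N-1]\text{ on which $h$ rises by }1+\e .
\end{equation}

We claim that there are $p,q\in C$ with
\begin{equation}\label{e:res}
p\le0,\qquad q\ge1,\qquad 2\e\le p+q\le1-2\e .
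\end{equation}
Suppose not, and take any $q\in C\cap[1,N-3]$. By \eqref{e:dense}, $C$ has a point $p$ in $[-q-3\e,-q+1-2\e]$. Since \eqref{e:res} fails, $p<-q+2\e$. Since it also fails for $p$ and every other point, $C$ misses $[q+5\e,q+1-4\e]$. Applying \eqref{e:dense} to the interval that starts at $q+5\e$ gives $q'\in C$ with
\[
q'\ge q+1-4\e,\qquad h(q')\le h(q)+1+9\e .
\]
Start from some $q_0\in C\cap[1,3]$, where $h(q_0)=q_0$, and iterate until $N-3$ is passed. This gives points $q_j$ with
\[
q_0+j-4j\e\le q_j\le h(q_j)\le q_0+j+9j\e .
\]
Thus $h(x)-x=O(\e)$ at every point $x=q_0+j\le N-4$. One such point lies in $[4,5]$ and another in $[N-6,N-5]$. By the definition of $h$, $q_0$ is within $O(\e)$ of both $\mathbb Z$ and $N+\mathbb Z$. This is impossible, and the claim follows.

Fix $p$ and $q$ as in \eqref{e:res}. Put $y_j=y_0+j\e^3$ and $y_j'=\e^3/2-y_j$, and let $n$ be the first index with $y_n\ge1+2\e^2$. For $j\le n$, there is a point $p_j=p+O(\e^2)$ tuned to $y_j\to y_j'$, and a point $q_j=q+O(\e^2)$ tuned to $y_j'\to y_{j+1}$. Consider
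\[
s\to(p_0,y_0)\to(q_0,y_0')\to(p_1,y_1)\to\dots\to(p_n,y_n)\to(M,y_n).
\]
Her moves raise $w$, because $y_j+y_j'>2\e^3p_j$ and $y_j'+y_{j+1}<2\e^3q_j$. By tuning they raise $f_2\circ w$.

His first move raises $u$ since $p_0\in[1-N-\e/2,N-1]$. His intermediate moves do so because, by \eqref{e:res},
\[
p_j+q_j<2A(y_j)\qquad\text{and}\qquad q_j+p_{j+1}>2A(y_j'),
\]
and the last term of $u$ only favors the upward moves. Every starting payoff, including the last, is at most $\e^{-4}y_n-1/\e$. On the other hand, $u(M,y_n)=\e^{-4}y_n-O(1)$.

So the sequence is a chain, and its final payoff exceeds all starting payoffs, among them $u_0$. If she is not at rest at its end, add her move to $BR_2(M)=2$, which raises $u$ further. This contradicts Lemma~\ref{l:chain}. \qed

\begin{thebibliography}{9}

\bibitem[Bade et al.(2009)]{BHR}
Bade, S., G. Haeringer, and L. Renou (2009). Bilateral commitment. \emph{Journal of Economic Theory} 144, 1817--1831.

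\bibitem[Bizzotto et al.(2022)]{BHV}
Bizzotto, J., T. Hinnosaar, and A. Vigier (2022). The limits of limited commitment. arXiv:2205.05546.

\bibitem[Blume and Zame(1994)]{BZ}
Blume, L. E., and W. R. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.

\bibitem[Bochnak et al.(1998)]{BCR}
Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.

\bibitem[Dekel et al.(2007)]{DEY}
Dekel, E., J. C. Ely, and O. Yilankaya (2007). Evolution of preferences. \emph{Review of Economic Studies} 74, 685--704.

\bibitem[Dindo\v{s} and Mezzetti(2006)]{DM}
Dindo\v{s}, M., and C. Mezzetti (2006). Better-reply dynamics and global convergence to Nash equilibrium in aggregative games. \emph{Games and Economic Behavior} 54, 261--292.

\bibitem[Friedman and Mezzetti(2001)]{FM}
Friedman, J. W., and C. Mezzetti (2001). Learning in games by random sampling. \emph{Journal of Economic Theory} 98, 55--84.

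\bibitem[Halpern, Heller and Winter(2025)]{HHW}
Halpern, J. Y., Y. Heller, and E. Winter (2025). The benefits of coarse preferences. \emph{Journal of Economic Behavior and Organization} 229, 106844. arXiv:2201.10141.

\end{thebibliography}
\end{document}
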